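# Singular Wald statistics and the inscribed angle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drton and Xiao showed that the Wald statistic for a monomial in two parameters has a scaled chi-square limit at the origin, whatever the asymptotic covariance matrix of the estimator. We prove their theorem from one algebraic identity and the inscribed angle theorem of plane geometry. The proof covers all positive real exponents and singular covariance matrices. It evaluates no integral and uses no complex function theory, transform or limiting argument. The same reasoning classifies the limits for bivariate quadratic forms.

## 1. Introduction

Let $X\sim\mathcal N_2(0,\Sigma)$, where $\Sigma=(\sigma_{ij})$ is positive semidefinite and $\sigma_{11},\sigma_{22}>0$. To a homogeneous polynomial $f$ in two variables, associate the ratio

$$
W_{f,\Sigma}=\frac{f(X)^2}{(\nabla f(X))^T\,\Sigma\,\nabla f(X)}. \tag{1.1}
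$$

Such ratios are the large-sample limits of Wald statistics, with $f$ the leading Taylor term of the constraint under test. A degree above one corresponds to a singular point of the constraint. For the monomial $f(x)=x_1^{\alpha_1}x_2^{\alpha_2}$, the ratio becomes

$$
W_{f,\Sigma}=\left(\frac{\sigma_{11}\alpha_1^2}{X_1^2}+\frac{2\sigma_{12}\alpha_1\alpha_2}{X_1X_2}+\frac{\sigma_{22}\alpha_2^2}{X_2^2}\right)^{-1}, \tag{1.2}
$$

and this formula serves as the definition when the exponents are not integers. Our subject is the main result of Drton and Xiao [2], their Theorem 5.1.

**Theorem 1.1** (Drton and Xiao [2]). *For all real $\alpha_1,\alpha_2>0$ and every positive semidefinite $2\times2$ matrix $\Sigma$ with $\sigma_{11},\sigma_{22}>0$, the random variable in (1.2) satisfies*

$$
W_{f,\Sigma}\sim\frac{1}{(\alpha_1+\alpha_2)^2}\,\chi^2_1 .
$$

The case of diagonal $\Sigma$ goes back to Shepp [9], and the case $\alpha_1=\alpha_2$ to Glonek [3]. Drton and Xiao reduce the general statement to the diagonal one. They differentiate every moment of an angular variable with respect to a correlation parameter and show that the resulting residues cancel under a Möbius substitution.

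Pillai and Meng [7] found a shorter proof, valid in any number of variables. They introduce an independent copy $Y$ of $X$ and show that convex combinations of the ratios $Y_j/X_j$ are Cauchy. The law of $W_{f,\Sigma}$ then follows from uniqueness of Laplace transforms. Their key input is a theorem of Pitman and Williams [8], originally proved by residues: for a uniform angle $\Psi$, fixed shifts $u_j$ and weights $w_j\ge0$ with sum one,

$$
\sum_j w_j\tan(\Psi+u_j)\quad\text{is standard Cauchy.} \tag{1.3}
$$

Cohen [1] gave an elementary proof of (1.3) for two terms; we know that work only through its description in [7], where it is called trigonometric and geometric. Recently, Liu and Wang [5] used (1.3) to extend the Cauchy statement to data-dependent weights. Liu [4] studied the angle between a uniform point on a sphere and the gradient of a product of powers of linear forms. He obtains its law from (1.3), which he proves using boundary values of an analytic function, the mean value property and uniqueness of Fourier coefficients.

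We use polar coordinates, as in [2] and [7], and we work with the same angle as Liu [4]. What we add is the observation that, in the plane, this angle is the inclination of the chord through a *fixed point inside a circle* and a *uniform point on the circle*. Its distribution function can then be read off from the inscribed angle theorem. Neither (1.3) nor any special case of Theorem 1.1 is used.

Section 2 contains the complete proof. Section 3, which is not needed for it, applies the same idea to quadratic forms, and Section 4 comments on the scope of the method.

## 2. Bivariate monomials

Throughout, $Z_1=R\cos\Psi$ and $Z_2=R\sin\Psi$ are independent standard normal variables, so $\Psi$ is uniform on $[0,2\pi)$ and independent of $R$. The point $U=e^{2i\Psi}$ is then uniform on the unit circle. The *inclination* of a line is the angle in $[0,\pi)$ that it makes with the real axis.

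**Proof of Theorem 1.1.** Standardizing $X_1$ and $X_2$ does not change (1.2), and dividing both exponents by their sum multiplies it by $(\alpha_1+\alpha_2)^2$. So assume $\sigma_{11}=\sigma_{22}=1$ and $\alpha_1+\alpha_2=1$. With $\rho=\sigma_{12}$, we must show that

$$
W_{f,\Sigma}=\frac{X_1^2X_2^2}{\alpha_1^2X_2^2+2\rho\alpha_1\alpha_2X_1X_2+\alpha_2^2X_1^2}\sim\chi_1^2 .
$$

If $\rho=\pm1$, then $X_2=\rho X_1$ and $W_{f,\Sigma}=X_1^2$. Otherwise write $\rho=\cos\phi$ with $0<\phi<\pi$, and put

$$
\zeta_1=Re^{i(\Psi+\phi/2)},\qquad \zeta_2=Re^{i(\Psi-\phi/2)} .
$$

The real parts $Z_1\cos(\phi/2)\mp Z_2\sin(\phi/2)$ have unit variances and covariance $\rho$, so we may take $X_j=\operatorname{Re}\zeta_j$. Define

$$
D=\alpha_1X_2\,\zeta_1+\alpha_2X_1\,\zeta_2 .
$$

Then $\operatorname{Re}D=X_1X_2$ and $|D|^2=R^2(\alpha_1^2X_2^2+2\rho\alpha_1\alpha_2X_1X_2+\alpha_2^2X_1^2)$. Hence

$$
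W_{f,\Sigma}=R^2\cos^2(\arg D).
$$

Substituting $2X_j=\zeta_j+\bar\zeta_j$ into the definition of $D$ gives

$$
2D=\zeta_1\zeta_2+\alpha_1\zeta_1\bar\zeta_2+\alpha_2\zeta_2\bar\zeta_1=R^2\,(U-c),
\qquad c=-\alpha_1e^{i\phi}-\alpha_2e^{-i\phi}. \tag{2.1}
$$

The constant $c$ lies strictly between two distinct points of the unit circle, so $|c|<1$. By (2.1), $\arg D$ agrees modulo $\pi$ with the inclination $\Theta$ of the line through $c$ and $U$. This angle is independent of $R$, and it is uniform on $[0,\pi)$ by Lemma 2.1 below. Since $\cos^2$ has period $\pi$,

$$
W_{f,\Sigma}=R^2\cos^2\Theta\overset{d}{=}R^2\cos^2\Psi=Z_1^2 . \qquad\square
$$

**Lemma 2.1.** *If $|c|<1$ and $U$ is uniform on the unit circle, then the inclination $\Theta$ of the line through $c$ and $U$ is uniform on $[0,\pi)$.*

**Proof.** Fix $0<\theta<\pi$. Draw the chords $PP'$ and $QQ'$ through $c$ with inclinations $0$ and $\theta$, labelled so that $P,Q,P',Q'$ run counterclockwise and $\angle PcQ=\theta$. Then $\Theta\le\theta$ exactly when $U$ lies on one of the counterclockwise arcs $PQ$ and $P'Q'$.

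The angle $\theta$ is an exterior angle of the triangle $cP'Q$, so it is the sum of the interior angles at $P'$ and $Q$. These are inscribed angles, and an angle inscribed in the unit circle is half the length of the arc it intercepts. Thus

$$
\theta=\angle PP'Q+\angle P'QQ'=\tfrac12\operatorname{arc}(PQ)+\tfrac12\operatorname{arc}(P'Q').
$$

The two arcs have total length $2\theta$, and so $\Pr(\Theta\le\theta)=2\theta/(2\pi)=\theta/\pi$. $\square$

**Remark 2.2.** The lemma is the classical rule for the angle between two chords, read as a statement about probabilities. It also corresponds to the analytic step in the earlier proofs. We have $e^{2i\Theta}=U(U-c)/(1-\bar cU)$, so the lemma is a degree-two instance of the fact that inner functions fixing the origin preserve arc length measure (Nordgren [6]). Moreover,

$$
\tan\Theta=\frac{\operatorname{Im}D}{\operatorname{Re}D}=\alpha_1\tan(\Psi+\phi/2)+\alpha_2\tan(\Psi-\phi/2),
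$$

so the two-term case of (1.3) is a by-product of the proof.

**Remark 2.3.** The correlation and the normalized exponents affect (2.1) only through the position of $c$, which the lemma shows to be irrelevant inside the circle. The identity

$$
|c|^2=1-4\alpha_1\alpha_2(1-\rho^2)
$$

shows where positivity enters. Exponents of opposite signs would place $c$ outside the circle. The line through $c$ and $U$ would then stay between two tangents, and its inclination could not be uniform.

The Cauchy form of the theorem, Corollary 5.3 in [2], follows by conditioning.

**Corollary 2.4.** *Let $Y$ be an independent copy of $X$, and let $\alpha_1,\alpha_2>0$ have sum one. Then $\alpha_1Y_1/X_1+\alpha_2Y_2/X_2$ is standard Cauchy.*

**Proof.** Given $X$, the sum is centered normal with variance $1/W_{f,\Sigma}$. By Theorem 1.1, it is therefore distributed as $Z_1/|Z_2|$. $\square$

## 3. Quadratic forms

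Drton and Xiao [2, Theorem 3.4] also determine the law of (1.1) for all quadratic forms in two variables. They derive one case from Glonek's theorem and the other from stable laws. Both cases follow from Lemma 2.1.

**Theorem 3.1** (Drton and Xiao [2]). *Let $f(x)=x^TAx$ for a nonzero symmetric $2\times2$ matrix $A$, and let $\Sigma$ be positive definite.*

(a) *If $\det A\le0$, then $4W_{f,\Sigma}\sim\chi_1^2$.*

(b) *If $\det A>0$, then*

$$
4W_{f,\Sigma}\overset{d}{=}Z_1^2+\frac{4\det(A\Sigma)}{\operatorname{tr}(A\Sigma)^2}\,Z_2^2 .
$$

**Proof.** By the spectral theorem, there is a matrix $B$ with $BB^T=\Sigma$ and $B^TAB=\operatorname{diag}(\lambda_1,\lambda_2)$. The $\lambda_j$ are the eigenvalues of $A\Sigma$, so $\lambda_1\lambda_2$ has the sign of $\det A$. Taking $X=B(Z_1,Z_2)^T$ gives

$$
4W_{f,\Sigma}=\frac{(\lambda_1Z_1^2+\lambda_2Z_2^2)^2}{\lambda_1^2Z_1^2+\lambda_2^2Z_2^2}=R^2\cos^2(\arg D),
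$$

where now

$$
D=(Z_1+iZ_2)(\lambda_1Z_1-i\lambda_2Z_2)=\frac{R^2}{2}\bigl[(\lambda_1-\lambda_2)U+\lambda_1+\lambda_2\bigr].
$$

(a) If $\lambda_1\lambda_2=0$, then $4W_{f,\Sigma}$ equals $Z_1^2$ or $Z_2^2$. If $\lambda_1\lambda_2<0$, then $D$ is a real multiple of $U-c$ with $c=(\lambda_1+\lambda_2)/(\lambda_2-\lambda_1)\in(-1,1)$. Lemma 2.1 gives $4W_{f,\Sigma}\overset{d}{=}R^2\cos^2\Psi=Z_1^2$.

(b) If $\lambda_1\lambda_2>0$, then $D$ is a real multiple of $1-cU$ with $c=(\lambda_2-\lambda_1)/(\lambda_1+\lambda_2)\in(-1,1)$. Because $c$ is real and $|U|=1$,

$$
|1-cU|=|U-c|\qquad\text{and}\qquad \operatorname{Im}(1-cU)=-c\operatorname{Im}(U-c).
$$

Hence $\sin^2(\arg D)=c^2\sin^2\Theta$, with $\Theta$ as in Lemma 2.1, and

$$
4W_{f,\Sigma}=R^2(1-c^2\sin^2\Theta)\overset{d}{=}R^2(1-c^2\sin^2\Psi)=Z_1^2+(1-c^2)Z_2^2 .
$$

Finally, $1-c^2=4\lambda_1\lambda_2/(\lambda_1+\lambda_2)^2=4\det(A\Sigma)/\operatorname{tr}(A\Sigma)^2$. $\square$

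## 4. Conclusion

For a bivariate monomial, changing the covariance matrix moves the point where two chords cross. As long as the angle between the chords is fixed, the total length of the two arcs they cut off stays the same. This is why the limit law of the Wald statistic is free of $\Sigma$.

The argument relies on the expression in (2.1) having degree one in $U$, which is special to two variables. For monomials in three or more variables, the statement conjectured in [2] was proved by Pillai and Meng [7], and we do not claim to simplify that extension.
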